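\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\newcommand{\stmt}[2]{\vskip 0.1in\noindent{\bf #1: }{\it #2}\vskip 0.1in}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\vskip 0.1in}

\begin{document}

\begin{center}
{\LARGE Counterexamples to the Lattice Homotopy Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

In 1961, Lieb, Schultz and Mattis gave an argument which rules out a unique gapped ground state for the spin $1/2$ Heisenberg chain \cite{LSM}. It uses little more than spin rotations and translations. Oshikawa \cite{O} and Hastings \cite{H} extended it to higher dimensions, and other crystal symmetries were later found to give further obstructions.

In 2017, Po, Watanabe, Jian and Zaletel proposed one principle behind all of them \cite{PWJZ}. Consider a magnet in $\R^d$ with a space group $S$ and an internal symmetry group $G$, each site carrying a projective representation of $G$. One may move the sites symmetrically, fuse sites which meet, and discard linear representations. The resulting equivalence relation is called lattice homotopy.

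\stmt{Lattice Homotopy Conjecture}{A magnet whose lattice is not homotopic to zero has no short-range entangled state invariant under $G\times S$.}

The conjecture is supported by physical arguments in dimensions one and two, and partly in dimension three. It has been put forward in every dimension, cf.\ \cite{JBX}. For chains there are rigorous theorems of this kind \cite{OTT}, and \cite{ZC} is a recent survey. Else and Thorngren \cite{ET} attached to a magnet a class in equivariant homology, its anomaly, and argued within the framework of defect networks that it is the complete obstruction. Computations over the lists of space groups, for particular groups $G$, found that the anomaly and lattice homotopy give the same answer for $d\leq 3$ (\cite{ET}, see also \cite{LY}).

We show that the conjecture is false in every dimension $d\geq 4$, already for ordinary spins $1/2$. Our states are short-range entangled in a strong sense. We call an invariant state {\it featureless} if it is made from a product state by a circuit of finite depth, and is the only zero energy state of a symmetric Hamiltonian built from commuting local projectors (Definition 2.1.4).

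\stmt{Theorem A (Theorem 3.3.1)}{Let $d\geq 4$, and let $S$ be generated by the translations in $2\Z^d$ and by
$$r(x_1,\dots,x_d)=(-x_2,x_1,-x_3,\dots,-x_d).$$
There is a magnet with one spin $1/2$ at each site, on which $S$ acts by permuting the spins, with the following properties. Its lattice is homotopic to the hypercubic lattice $\Z^d$ and is not homotopic to zero. It has a featureless state for $SO(3)\times S$.}

The reason is a difference between the orbit space $\R^d/S$ and the orbifold $[\R^d/S]$. Lattice homotopy asks for a single invariant pattern of valence bonds ending on the spins. On the orbifold the pattern may depend on a choice of local lifts, one at each vertex of a triangulation. We record these choices in extra degrees of freedom and take their uniform superposition. This gives a general existence theorem, which is the sufficiency half of the criterion of Else and Thorngren in this setting.

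\stmt{Theorem B (Theorem 3.2.3)}{In any dimension and for any space group, a magnet with vanishing anomaly has a featureless state after linear representations of $G$ are added to it.}

\stmt{Theorem C (Theorem 3.3.2)}{Let $G$ be a finite group or a compact connected semisimple group which has a projective representation that is not linearizable. Then the conjecture fails for $G$ in some dimension.}

We also prove that the two criteria agree in low dimensions. The proof covers all $G$ at once and does not use the classification of space groups.

\stmt{Theorem D (Theorem 2.3.1)}{If $d\leq 3$, the anomaly of a lattice vanishes if and only if the lattice is homotopic to zero.}

Thus four is exactly the dimension in which the two criteria separate. We do not prove that a nonzero anomaly excludes all short-range entangled states. In particular, Theorem D is not a proof of the conjecture for $d\leq 3$.

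Several ingredients have predecessors. Attaching valence bonds to fluctuating domain walls is the method of Chen, Lu and Vishwanath \cite{CLV}. Wave functions built from group cochains evaluated on labels at vertices come from \cite{CGLW} and, for space groups, \cite{TE}. The planar rule in subsection 3.3 is a decorated frustrated Ising model of the kind studied in \cite{YJVR} and \cite{JCQL}. In those models the spatial group is extended nontrivially by an internal symmetry, so they fall outside the conjecture. In Theorem A the role of that internal symmetry is played by a rotation of two further dimensions, and the symmetry group is a direct product.

Section 2 defines lattice homotopy and the anomaly and proves Theorem D. Section 3 constructs the states and proves Theorems A, B and C. The appendix collects the standard topology that we use.

\section{Lattices and Their Anomalies}

\subsection{Magnets and lattice homotopy}

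Let $\tilde G$ be a compact Lie group, possibly finite, and let $C\subset[\tilde G,\tilde G]$ be a finite central subgroup. Put $G=\tilde G/C$ and $M={\rm Hom}(C,U(1))$, written additively. Representations of $\tilde G$ are unitary, nonzero and finite dimensional. One has {\it type} $m\in M$ if $C$ acts on it by the character $m$. Every type occurs, types add under tensor product, and type $0$ means a linear representation of $G$.

If $G$ is finite we take a Schur cover for $\tilde G$, and if $G$ is connected semisimple we take the universal cover. Then $M$ classifies all projective representations of $G$. The basic example is $\tilde G=SU(2)$, $M=\Z/2$.

A {\it space group} is a discrete cocompact group $S$ of isometries of $\R^d$. A {\it lattice} is an $S$-invariant, locally finite sum $\Lambda=\sum_x\Lambda(x)[x]$ of points of $\R^d$ with coefficients in $M$.

\stmt{Definition 2.1.1}{A magnet consists of an $S$-invariant locally finite set $X\subset\R^d$ of sites, a representation $H_x$ of some type $\Lambda(x)$ for each $x\in X$, and unitary $\tilde G$-isomorphisms $s:H_x\to H_{sx}$ which compose as in $S$. Its lattice is $\sum\Lambda(x)[x]$.}

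The group $G\times S$ acts on the algebra $\bigotimes_x{\rm End}(H_x)$ of local observables. A state of the magnet is a state on this algebra. The moves of \cite{PWJZ} can be described as follows.

\stmt{Definition 2.1.2}{Let $I$ be an $S$-set with finitely many orbits. Suppose given $m_i\in M$ and paths $\gamma_i:[0,1]\to\R^d$, for $i\in I$, with $m_{si}=m_i$ and $\gamma_{si}=s\gamma_i$. Put $\Lambda_t=\sum_i m_i[\gamma_i(t)]$. We say that $\Lambda_0$ and $\Lambda_1$ differ by a move. Two lattices are homotopic if they are joined by finitely many moves.}

\stmt{Lemma 2.1.3}{Suppose that $r\in S$ has order a power of a prime $p$ and has exactly one fixed point $x$. Then the class of $\Lambda(x)$ in $M/pM$ is a homotopy invariant.}

\pf The element $r$ permutes the finite set of $i$ with $\gamma_i(t)=x$. An orbit with more than one element contributes a multiple of $p$ to $\Lambda_t(x)$. If $ri=i$, then $\gamma_i$ is constant at $x$. Hence $\Lambda_t(x)\equiv\sum_{ri=i}m_i$ modulo $pM$ for all $t$. \done

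A {\it circuit of finite depth} is a product of finitely many layers. Each layer consists of unitaries acting on disjoint sets of sites of uniformly bounded diameter.

\stmt{Definition 2.1.4}{A state $\psi$ of a magnet is featureless if the following hold.
\begin{enumerate}
\item It is invariant under $G\times S$.
\item It is obtained from a pure product state by a circuit of finite depth.
\item There is a family of commuting $G$-invariant local projectors $P_y$, permuted by $S$ with finitely many orbits, such that $\psi$ is the only state with $\psi(P_y)=1$ for all $y$. On every sufficiently large torus, the common range of the $P_y$ is one dimensional.
\end{enumerate}}

Here a large torus is the quotient of $\R^d$ by a finite index group of translations in $S$ whose nonzero elements are all long. By (3), the Hamiltonian $\sum_y(1-P_y)$ has a unique ground state and a gap of at least $1$ on each such torus.

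\subsection{The anomaly}

Choose an $S$-invariant triangulation $K$ of $\R^d$ as in subsection 4.1, whose vertices include the support of $\Lambda$. The vertices of each simplex are ordered invariantly, and an element of $S$ which preserves a simplex fixes it pointwise. Let $C_k$ be the group of all, possibly infinite, simplicial $k$-chains with coefficients in $M$.

Let $C^j(S;C_k)$ be the group of equivariant maps $S^{j+1}\to C_k$, and put
$$(\delta a)(s_0,\dots,s_{j+1})=\sum_i(-1)^ia(s_0,\dots,\hat s_i,\dots,s_{j+1}).$$
The operators $\delta$ and $\partial$ commute. We form the total complex, with $C^j(S;C_k)$ in degree $j-k$. Its cohomology in degree zero is $H^d(S;M^{or})$, where $M^{or}$ is $M$ twisted by the orientation character. The lattice $\Lambda$, regarded as a constant map $S\to C_0$, is a cocycle.

\stmt{Definition 2.2.1}{{\rm (cf.\ \cite{ET})} The anomaly $\alpha(\Lambda)\in H^d(S;M^{or})$ is the class of this cocycle.}

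It is the equivariant Poincar\'e dual of $\Lambda$ and does not depend on $K$ (subsection 4.2). After adjusting signs, $\alpha(\Lambda)=0$ means that there are $c_j\in C^j(S;C_{j+1})$, $j\geq 0$, with
$$\partial c_0=\Lambda,\qquad \partial c_j=\delta c_{j-1}\quad(j\geq 1).\leqno(2.2.1)$$
Note that $c_j=0$ for $j\geq d$.

\stmt{Lemma 2.2.2}{If $\Lambda=\partial b$ for an invariant $b\in C_1$, then $\Lambda$ is homotopic to zero. If $\Lambda$ is homotopic to zero, then $\alpha(\Lambda)=0$.}

\pf For each edge with coefficient $m$ in $b$, keep a point of weight $-m$ at its tail, and move a point of weight $m$ from its head to its tail. This is a move from $\partial b$ to $0$.

Conversely, given a move, choose $K$ so that the ends of all the $\gamma_i$ are vertices. The fixed subspace of the stabilizer of $i$ is a connected subcomplex containing $\gamma_i$. So we may replace $\gamma_i$ by an edge path in this subspace for one $i$ in each orbit, and extend equivariantly. Then $\Lambda_1-\Lambda_0$ is the boundary of the invariant chain $\sum m_i\gamma_i$, and $\alpha(\Lambda_0)=\alpha(\Lambda_1)$. \done

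\subsection{Dimensions at most three}

\stmt{Theorem 2.3.1}{Let $d\leq 3$. Then $\alpha(\Lambda)=0$ if and only if $\Lambda$ is homotopic to zero.}

\pf Suppose that (2.2.1) holds. It suffices to arrange that $c_1=\delta b$ for some $b\in C^0(S;C_2)$. Then $c_0-\partial b$ is killed by $\delta$. It is therefore an invariant chain with boundary $\Lambda$, and Lemma 2.2.2 applies.

For $d=1$ we have $c_1=0$. For $d=2$ we have $\delta c_1=0$, and $H^1(S;C_2)=0$ by (4.1.1), since simplices of top dimension have trivial stabilizers.

Let $d=3$. In the same way $c_2=\delta b'$ for some $b'\in C^1(S;C_3)$. Replacing $c_1$ by $c_1-\partial b'$ and $c_2$ by $0$, we may assume that $\delta c_1=0$. Put $z(g)=c_1(1,g)$ and $b_0=c_0(1)$. Then
$$z(gh)=z(g)+gz(h),\qquad \partial z(g)=gb_0-b_0.\leqno(2.3.1)$$
The stabilizer of a triangle is trivial or is generated by the reflection in its plane.

Let $a\in S$ be a reflection with mirror $\Pi$, which is a subcomplex. Since $z(a)+az(a)=0$, the coefficients of $z(a)$ on $\Pi$ are killed by $2$. Let $e$ be an edge of $\Pi$. By (2.3.1), $e$ has coefficient zero in $\partial z(a)$. The triangles containing $e$ and not lying in $\Pi$ are paired off by $a$, and their contributions cancel. So the two triangles of $\Pi$ containing $e$ have the same coefficient. Hence $z(a)$ has a constant coefficient $u(\Pi)$ on $\Pi$, with $2u(\Pi)=0$.

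By (2.3.1),
$$z(gag^{-1})=gz(a)+z(g)-gag^{-1}z(g).$$
Evaluating on a triangle of $g\Pi$ gives $u(g\Pi)=u(\Pi)$.

Choose a point $o$ on no mirror. Write $[\Pi]$ for the sum of the triangles of $\Pi$, and set
$$w(s_0,s_1)=\sum_{\Pi\ {\rm separates}\ s_0o\ {\rm from}\ s_1o}u(\Pi)[\Pi].$$
Then $w\in C^1(S;C_2)$. Since $2u=0$, we have $\partial w=0$. We also have $\delta w=0$, because a mirror separates an even number of the pairs formed from three points. If $a$ is the reflection in $\Pi$, then $w(1,a)$ has coefficient $u(\Pi)$ on $\Pi$. By (4.1.1), the class of $c_1-w$ in $H^1(S;C_2)$ vanishes. Replacing $c_1$ by $c_1-w$ preserves (2.2.1) and finishes the proof. \done

\section{Bond Rules and Featureless States}

\subsection{Bond rules}

A {\it label system} consists of a nonempty $S$-invariant locally finite set $Y\subset\R^d$, finite nonempty sets $A_y$ for $y\in Y$, and bijections $s:A_y\to A_{sy}$ which compose as in $S$. The group $S$ acts on the set $\Sigma=\prod_yA_y$ of labelings.

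Every such $Y$ carries a {\it free} label system. Choose a representative $\bar y$ in the orbit of each $y$, let $A_y=\{s\in S:s\bar y=y\}$, and let $S$ act by left multiplication.

By a {\it graph} we mean an $S$-invariant graph whose vertices form a locally finite subset of $\R^d$, with finitely many orbits of edges and an invariant orientation of the edges.

\stmt{Definition 3.1.1}{A bond rule for $\Lambda$ consists of a label system, a graph, and an equivariant map $c$ from $\Sigma$ to the $1$-chains on the graph with coefficients in $M$, such that
\begin{enumerate}
\item $\partial c(\sigma)=\Lambda$ for every $\sigma\in\Sigma$;
\item for some $R$, the coefficient of each edge in $c(\sigma)$ depends only on the labels within distance $R$ of that edge.
\end{enumerate}}

\stmt{Proposition 3.1.2}{A lattice $\Lambda$ has a bond rule if and only if $\alpha(\Lambda)=0$.}

\pf Suppose that (2.2.1) holds. Take the $1$-skeleton of $K$ and the free label system on its vertices. For $a\in C^j(S;C_k)$ with $j\leq k$, define
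$$a\cap\sigma=\sum_{\tau=[v_0,\dots,v_k]}a(\sigma_{v_0},\dots,\sigma_{v_j})(\tau)\,[v_j,\dots,v_k]\in C_{k-j}.$$
This is equivariant in $\sigma$, and each coefficient depends only on nearby labels. For $j<k$ we have
$$(\partial a)\cap\sigma=(\delta a)\cap\sigma+(-1)^j\partial(a\cap\sigma).\leqno(3.1.1)$$
Indeed, on the left the faces of $\tau$ which omit $v_i$ with $i\leq j$ give all the terms of $(\delta a)\cap\sigma$ except the last. The faces with $i>j$ give all the terms of $(-1)^j\partial(a\cap\sigma)$ except the first. The two missing terms are $a(\sigma_{v_0},\dots,\sigma_{v_j})(\tau)[v_{j+1},\dots,v_k]$ with opposite signs.

Put $c(\sigma)=\sum_j(-1)^jc_j\cap\sigma$. By (3.1.1) and (2.2.1),
$$\partial c(\sigma)=\sum_j\big((\partial c_j)\cap\sigma-(\delta c_j)\cap\sigma\big)=\Lambda.$$
So $c$ is a bond rule.

Conversely, let $c$ be a bond rule. Replacing edges by edge paths as in Lemma 2.2.2, we may assume that its graph is the $1$-skeleton of $K$. Let $D_k$ be the $S$-module of maps $\Sigma\to C_k$ which have finite range, in the sense of condition (2). It contains $C_k$ as the constant maps. We claim that $D_\bullet/C_\bullet$ has no homology in positive degrees. This is a form of the algebraic Poincar\'e lemma for local functionals.

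Fix a labeling $\sigma^0$. For a finite set $J\subset Y$ and labels $\beta_y\neq\sigma^0_y$, $y\in J$, let $1_{J,\beta}$ be the indicator function of $\sigma|_J=\beta$. Every $f\in D_k$ is uniquely a locally finite sum $\sum 1_{J,\beta}f_{J,\beta}$ with $f_{J,\beta}\in C_k$. If $f$ has range $R$, then $f_{J,\beta}$ is supported on simplices within distance $R$ of every point of $J$.

Suppose that $k\geq 1$ and $\partial f$ is constant. Then $f_{J,\beta}$ is a finite cycle for each nonempty $J$. Since $\R^d$ is contractible and $S$ is cocompact, it bounds a chain $f'_{J,\beta}$ within a distance of $J$ that depends only on $R$. We take $f'_{J,\beta}=0$ if $f_{J,\beta}=0$. Then $f'=\sum_{J\neq\emptyset}1_{J,\beta}f'_{J,\beta}$ lies in $D_{k+1}$, and $f-\partial f'$ is constant. This proves the claim.

It follows that the total complex of $C^\bullet(S;D_\bullet/C_\bullet)$ has no cohomology in degree $-1$. So the inclusion $C_\bullet\subset D_\bullet$ is injective on total cohomology in degree zero. The invariant element $c\in D_1$ has boundary $\Lambda$, hence $\alpha(\Lambda)=0$. \done

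\subsection{Construction of the state}

We first isolate the quantum part of the argument. Suppose that the Hilbert spaces of a magnet are regrouped, compatibly with $\tilde G$ and $S$, as a tensor product of spaces of two kinds.
\begin{itemize}
\item {\it Label spaces} $L_y$, indexed by the points of a label system. The space $L_y$ is supported within a bounded distance of $y$. It contains orthonormal $\tilde G$-invariant vectors $|\beta\rangle$, $\beta\in A_y$, which $S$ permutes as it does the labels. We call their span the valid subspace.
\item {\it Spin spaces} $V_f$, $f\in F$. Each is a representation located at one site.
\end{itemize}
A {\it cell} is a vertex or an edge of a fixed graph.

\stmt{Definition 3.2.1}{A cluster rule assigns equivariantly to each $\sigma\in\Sigma$ a partition of $F$ into possibly empty sets $F_a(\sigma)$, indexed by the cells $a$, and $\tilde G$-invariant unit vectors
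$$\phi_a(\sigma)\in\bigotimes_{f\in F_a(\sigma)}V_f.$$
For some $R$, the set $F_a(\sigma)$ must lie within distance $R$ of $a$, and both $F_a(\sigma)$ and $\phi_a(\sigma)$ must depend only on the labels within distance $R$ of $a$.}

\stmt{Proposition 3.2.2}{A magnet with a cluster rule has a featureless state.}

\pf The state will be the normalized form of $\sum_\sigma|\sigma\rangle\otimes\bigotimes_a\phi_a(\sigma)$.

{\it The circuit.} Choose a unit vector $|0\rangle$ in each $V_f$, and put $|+_y\rangle=|A_y|^{-1/2}\sum_\beta|\beta\rangle$. Let $\psi^0$ be the product of all these vectors. It is obtained from a product state over the sites in finite depth, since the $L_y$ have bounded supports.

For each cell $a$ and each labeling $\sigma$ of the points within distance $R$ of $a$, choose a unitary $u_a(\sigma)$ on the spaces in $F_a(\sigma)$ which takes $|0\cdots0\rangle$ to $\phi_a(\sigma)$. Let $U_a$ act as $u_a(\sigma)$ when the label spaces within distance $R$ of $a$ are in the state $|\sigma\rangle$. Let it act as the identity on the orthogonal complement of these label states. For a fixed labeling the clusters are disjoint, so the $U_a$ commute. Each support meets a bounded number of the others, so $U=\prod_aU_a$ is a circuit of finite depth. Let $\psi$ be the image of $\psi^0$ under $U$.

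{\it The projectors.} Let $N(y)$ be the set of cells within distance $R$ of $y$. Increasing $R$, we may assume that every cell lies in some $N(y)$. Let $B(y)$ consist of $y$ and of all points of $Y$ within distance $R$ of a cell in $N(y)$. The set
$$F^y=\bigcup_{a\in N(y)}F_a(\sigma)$$
depends only on the labels in $B(y)$. It does not depend on $\sigma_y$, because its complement is a union of clusters which do not depend on $\sigma_y$. For a labeling $\tau$ of $B(y)\setminus\{y\}$ we can therefore define the unit vector
$$\chi_y(\tau)=|A_y|^{-1/2}\sum_{\beta\in A_y}|\beta\rangle\otimes\bigotimes_{a\in N(y)}\phi_a(\tau,\beta)\ \in\ L_y\otimes\bigotimes_{f\in F^y}V_f,$$
and the local projector
$$P_y=\sum_\tau|\tau\rangle\langle\tau|\otimes|\chi_y(\tau)\rangle\langle\chi_y(\tau)|.\leqno(3.2.1)$$
All the vectors in (3.2.1) are $\tilde G$-invariant, so $P_y$ is $G$-invariant. An element $s\in S$ takes $P_y$ to $P_{sy}$.

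Put $p_y=|+_y\rangle\langle+_y|$. Let $E_y$ be the projector which requires that the labels in $B(y)$ be valid and that every spin space in $F^y$ be in the state $|0\rangle$. The $E_y$ commute with one another. Since $F^y$ does not depend on $\sigma_y$, $E_y$ commutes with $p_y$. We claim that
$$P_y=U\,p_yE_y\,U^{-1}.\leqno(3.2.2)$$
If $a\notin N(y)$, then $U_a$ does not involve $L_y$ and is block diagonal in the other labels. In each block where $E_y\neq 0$, it acts only on spin spaces outside $F^y$. So it commutes with $p_yE_y$. The product of the remaining $U_a$ takes $|\tau\rangle|+_y\rangle|0\cdots0\rangle$ to $|\tau\rangle\chi_y(\tau)$ and leaves the spin spaces outside $F^y$ alone. This proves (3.2.2).

{\it Commutativity.} Let $y\neq y'$. The set $F^y\cup F^{y'}$ depends neither on $\sigma_y$ nor on $\sigma_{y'}$, again by passing to the complement. Hence $E=E_yE_{y'}$ commutes with both $p_y$ and $p_{y'}$. Thus
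$$(p_yE_y)(p_{y'}E_{y'})=p_yEp_{y'}=Ep_yp_{y'},$$
which is symmetric in $y$ and $y'$. By (3.2.2), $P_y$ and $P_{y'}$ commute.

{\it Uniqueness.} The state $\psi^0$ gives the value $1$ to every $p_yE_y$. Conversely, a state with this property gives the value $1$ to every $p_y$ and to every finite product of the $E_y$. Fix $f\in F$. For each labeling, $f$ lies in the cluster of some cell within distance $R$ of it. So a suitable finite product of the $E_y$ is dominated by the projector $|0\rangle\langle0|$ on $V_f$. The state is therefore $\psi^0$.

By (3.2.2), $\psi$ is the only state with $\psi(P_y)=1$ for all $y$. Since $G\times S$ preserves the family $\{P_y\}$, it preserves $\psi$. Finally, all the data are local and equivariant. They descend to any torus which is large compared with $R$ and the supports of the $L_y$, and the same proof applies there. \done

\stmt{Theorem 3.2.3}{Suppose that the lattice $\Lambda$ of a magnet satisfies $\alpha(\Lambda)=0$. Then the magnet has a featureless state after it is tensored with a magnet all of whose sites have type $0$.}

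\pf By Proposition 3.1.2 there is a bond rule $c$. Add vertices to its graph so that every site is a vertex, and put $H_v=\C$ at vertices which are not sites. Enlarge $Y$ so that it contains all vertices, giving the new points a single label. Then take the product with the free label system on $Y$. The rule $c$ ignores the new labels. Now $S$ acts freely on the disjoint union of the $A_y$.

Choose a representation $V_m$ of type $m$ for each $m\neq 0$. We add the following spaces, each of total type $0$.
\begin{itemize}
\item At each $y\in Y$, the space $L_y=\C[A_y]$ with trivial action of $\tilde G$.
\item At the midpoint of each edge, the space $\bigotimes_{m\neq 0}(V_m\otimes V_m^*)$.
\item At each vertex, a representation $W$ of type $0$, chosen below.
\end{itemize}
The spin spaces are the $H_v$ and the copies of $V_m$, $V_m^*$ and $W$. The group $S$ permutes these copies.

Let $\sigma\in\Sigma$. If an edge has coefficient $m\neq 0$ in $c(\sigma)$, assign its factor $V_m^*$ to its head and its factor $V_m$ to its tail. The remaining pairs on an edge form the cluster of that edge, with the canonical invariant unit vector in each pair. The cluster of a vertex $v$ consists of $H_v$, the copy of $W$ at $v$, and the factors assigned to $v$.

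Without $W$, the cluster of $v$ has type $\Lambda(v)-(\partial c(\sigma))(v)=0$. Only finitely many representations arise in this way. Let $W$ be the direct sum of their duals. Then each vertex cluster contains an invariant unit vector.

It remains to choose these vectors equivariantly. For $R$ large, the cluster of $v$ is determined by the pair consisting of $v$ and the labels within distance $R$ of $v$. The group $S$ acts freely on such pairs. Choose a vector for one pair in each orbit and transport it by $S$. This gives a cluster rule, and Proposition 3.2.2 applies. \done

\subsection{The counterexamples}

Let $d\geq 4$, let $S$ and $r$ be as in Theorem A, and let $\tilde G=SU(2)$. Put $\Lambda_d=\sum_{x\in\Z^d}[x]$, with coefficients in $M=\Z/2$.

\stmt{Theorem 3.3.1}{The lattice $\Lambda_d$ is not homotopic to zero. It is homotopic to the lattice of a magnet which has a featureless state, has a single spin $1/2$ at each site, and on which $S$ acts by permuting the spins.}

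\pf The element $r$ has order $4$ and fixes only the origin, and $\Lambda_d(0)=1$. The first claim follows from Lemma 2.1.3.

{\it A bond rule.} The graph consists of the unit edges of $\Z^d$ in the directions $x_3$ and $x_4$. Each is oriented from the even to the odd value of its varying coordinate. This orientation is $S$-invariant. The graph is a disjoint union of square grids, one in each plane obtained by fixing integer values of $x_1,x_2,x_5,\dots,x_d$. Call such a plane even or odd according to the parity of $x_1+x_2$, which $S$ preserves. We shall mark edges so that each vertex lies on an odd number of marked edges.

In an odd plane, mark the edges from $x_3=n$ to $x_3=n+1$ with $n\equiv x_1$ modulo $2$. Each vertex lies on one marked edge. The map $r$ changes the parity of $x_1$ on odd planes, and replaces $n$ by $-n-1$. So this marking is $S$-invariant.

In an even plane, write $(a,b)$ for the square $[a,a+1]\times[b,b+1]$. At its center put a label
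$$\sigma(a,b)\in\Z/4,\qquad \sigma(a,b)\equiv a\pmod 2.$$
Translations in $2\Z^d$ carry labels without changing their values. The map $r$ takes the square $(a,b)$ to the square $(-a-1,-b-1)$ of the image plane, and adds $1$ to the label. This defines a label system, since the linear part gives a homomorphism $S\to\Z/4$. We mark edges as follows.
\begin{itemize}
\item[(i)] The edge between $(a,b)$ and $(a,b+1)$ is marked if $\sigma(a,b+1)\neq\sigma(a,b)$.
\item[(ii)] The edge between $(a,b)$ and $(a+1,b)$ is marked if $\sigma(a+1,b)-\sigma(a,b)=(-1)^b$.
\end{itemize}
Both conditions are invariant under $2\Z^d$, and (i) is invariant under $r$. In (ii), $r$ exchanges left and right and changes the parity of $b$, so both sides change sign. The marking is thus equivariant.

Consider the vertex $(a+1,b+1)$. It lies on two edges of each kind. Put
$$h=\sigma(a+1,b)-\sigma(a,b),\qquad h'=\sigma(a+1,b+1)-\sigma(a,b+1).$$
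Both lie in $\{1,-1\}\subset\Z/4$, and $h'-h$ is twice the number of marked edges of kind (i) at the vertex. The two edges of kind (ii) are marked when $h=(-1)^b$ and when $h'=-(-1)^b$ respectively. If the number of marked edges of kind (i) is even, then $h'=h$ and exactly one edge of kind (ii) is marked. If it is odd, then $h'=-h$ and both or neither are marked. In each case the total is odd. So the sum of the marked edges is a bond rule for $\Lambda_d$.

{\it Realization by spins $1/2$.} Put a spin $1/2$ at each point of $\Z^d$, and follow the proof of Theorem 3.2.3 for this rule with three changes.

First, take $V_1=\C^2$, identify $V_1^*$ with $\C^2$, and place the two spins of an edge at its two points of trisection. Secondly, omit $W$. Each vertex cluster consists of an even number of spins $1/2$, so it already contains a singlet.

Thirdly, encode the labels in spins. After the enlargement made in that proof, $S$ acts freely on the pairs $(y,\beta)$ with $\beta\in A_y$, with finitely many orbits. So we can assign equivariantly to each pair four points near $y$, all distinct from one another and from the other sites. Put a spin $1/2$ at each of them. Four spins $1/2$ have two orthonormal singlet states $\xi_0,\xi_1$. Let $L_y$ be the space of the $4|A_y|$ spins attached to $y$. Let $|\beta\rangle$ be the vector with $\xi_1$ on the quadruple of $\beta$ and $\xi_0$ on the other quadruples. These vectors are orthonormal, invariant and permuted by $S$.

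Proposition 3.2.2 now gives a featureless state. Moving the two spins of each edge to its midpoint, and each quadruple to its point $y$, is a move from the lattice of this magnet to $\Lambda_d$. \done

The element $r^2$ fixes the plane of the construction through the origin and flips every label on it. That plane has dimension two, and so does the plane rotated by $r^2$. This is where four dimensions are used.

For other internal groups we use an Euler class in place of an explicit rule.

\stmt{Theorem 3.3.2}{Suppose that $M$ has a cyclic direct summand of order $q>1$, a power of a prime $p$. Let $d=q(p-1)+\max(p-1,2)$. Then there is a space group of $\R^d$ and a magnet which has a featureless state, although its lattice is not homotopic to zero.}

Every nonzero $M$ has such a summand, so this proves Theorem C.

\vskip 0.1in
\pf Write $\zeta_n=e^{2\pi i/n}$. If $p$ is odd, let $T=\Z[\zeta_{pq}]\oplus\Z[\zeta_p]$ and let $r$ act by $(\zeta_{pq},\zeta_p)$. If $p=2$, let $T=\Z[\zeta_{2q}]\oplus\Z^2$ and let $r$ act by $(\zeta_{2q},-1)$. Give $V=T\otimes\R$ an $r$-invariant inner product. Then $\dim V=d$ and $S=T\rtimes\langle r\rangle$ is a space group. The element $r$ has order $pq$ and fixes only the origin.

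As a real representation of $\langle r\rangle$, the space $V$ is a sum of complex lines, and we orient it accordingly. One of these lines is a character of order $p$. Its first Chern class in $H^2(\langle r\rangle;\Z)\cong\Z/pq$ is divisible by $q$. Hence the Euler class $e(V)$, which is the product of the first Chern classes, is divisible by $q$.

Choose an $r$-invariant Morse function on the torus $V/T$. Invariant Morse functions exist for every smooth action of a finite group on a closed manifold \cite{W}. The gradient lifts to an $S$-invariant vector field on $V$ with nondegenerate zeros. Let $Z$ be the sum of its zeros, each with its index $\pm1$. The value of the field at the origin is fixed by $r$, so the origin is a zero.

Let $m$ generate the given summand of $M$, and put $\Lambda=mZ$. By Lemma 4.2.1, $\alpha(\Lambda)$ is the image of $e(V)$ under pull-back to $S$ and the homomorphism $\Z\to M$, $1\mapsto m$. It vanishes because $qm=0$. On the other hand $\Lambda(0)=\pm m\notin pM$, so $\Lambda$ is not homotopic to zero by Lemma 2.1.3. Place the representation $V_{\Lambda(x)}$ at each point $x$ of the support of $\Lambda$, and apply Theorem 3.2.3. \done

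\section{Appendix: Equivariant Chains}

The facts below are standard. We refer to \cite{B} for group cohomology and equivariant cohomology. In this section $M$ may be any abelian group.

\subsection{Invariant triangulations}

Given an $S$-invariant locally finite set, enlarge it if necessary so that it is nonempty. Its Delaunay decomposition is an $S$-invariant decomposition of $\R^d$ into convex polytopes with these points as vertices. Let $K$ be the barycentric subdivision. Order the vertices of each simplex by the dimensions of the corresponding polytopes.

This order is invariant, so the finite stabilizer $S_\tau$ of a simplex $\tau$ fixes $\tau$ pointwise. It follows that the fixed set of any subgroup is a subcomplex, and that $S_\tau$ is trivial when $\dim\tau=d$.

The module $C_k$ is a finite direct sum of modules coinduced from the trivial $S_\tau$-modules $M$, where $\tau$ runs over representatives of the orbits of $k$-simplices. By Shapiro's lemma, restriction to $S_\tau$ followed by taking the coefficient of $\tau$ gives an isomorphism
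$$H^j(S;C_k)\cong\bigoplus_\tau H^j(S_\tau;M).\leqno(4.1.1)$$

\subsection{Duality and the Euler class}

Passing to dual cells identifies $C_k$, as an $S$-module, with the cellular cochains of degree $d-k$ on the dual decomposition of $\R^d$, with coefficients in $M^{or}$. Hence the total complex of subsection 2.2 computes in degree zero the Borel cohomology group
$$H^d_S(\R^d;M^{or})=H^d(S;M^{or}).$$

Let $X$ be an invariant set of vertices. The cohomology of the pair $(\R^d,\R^d\setminus X)$ is concentrated in degree $d$. Therefore $H^d_S(\R^d,\R^d\setminus X;M^{or})$ is the group of lattices supported on $X$. A vertex corresponds to the cochain supported on its dual $d$-cell. So $\alpha$ is the natural map
$$H^d_S(\R^d,\R^d\setminus X;M^{or})\longrightarrow H^d_S(\R^d;M^{or}).\leqno(4.2.1)$$
In particular it does not depend on $K$, and it is natural in $M$.

\stmt{Lemma 4.2.1}{Suppose that $S$ preserves orientation, and let $V$ be the representation of $S$ by linear parts. Let $Z$ be the sum of the zeros, with their indices, of an $S$-invariant vector field with nondegenerate zeros. Then $\alpha(Z)=e(V)$ in $H^d(S;\Z)$.}

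\pf Let $X$ be the set of zeros. The vector field is an equivariant map of pairs $(\R^d,\R^d\setminus X)\to(V,V\setminus\{0\})$. The pull-back of the equivariant Thom class is given by the local degrees, so it is $Z$. As a map to $V$, the field is equivariantly homotopic to zero. Hence the image of this pull-back under (4.2.1) is the restriction of the Thom class to the origin, which is $e(V)$. \done

\end{document}
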